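\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[The Ax-Katz theorem with substitutions]{A short proof of the Ax-Katz theorem\\ with polynomial substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baoulina, Bishnoi and Clark extended the theorems of Chevalley-Warning, Ax-Katz and Moreno-Moreno to systems $P_j(f_1(x_1),\dots,f_n(x_n))=0$ over a finite field. We give a short proof of their Ax-Katz extension, and so of the Ax-Katz theorem itself, over every finite field. An induction on the congruence $(a+b)^p\equiv a^p+b^p \pmod p$ takes the place of Gauss sums, valuations of factorials and digit sum estimates. Their $p$-weight theorem follows from the same argument over $\F_p$.
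\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, $q=p^s$, and $\F_q$ is the field with $q$ elements. We write $\Z^+$ for $\{1,2,\dots\}$ and $\Z^{\ge0}$ for $\{0,1,2,\dots\}$, and we read $0^0$ as $1$. The set of common zeros in $\F_q^n$ of $F_1,\dots,F_r\in\F_q[t_1,\dots,t_n]$ is denoted by $Z(F_1,\dots,F_r)$.

\subsection{Chevalley-Warning with substitutions}
The subject starts with a theorem from 1935.

\begin{theorem}[Chevalley-Warning \cite{Ch35}, \cite{War35}]
If the degrees of nonzero polynomials $F_1,\dots,F_r\in\F_q[t_1,\dots,t_n]$ add up to less than $n$, then $p\mid\#Z(F_1,\dots,F_r)$.
\end{theorem}

Baoulina, Bishnoi and Clark \cite{BBC19} studied the effect of substituting a polynomial for each variable. Fix nonzero $P_1,\dots,P_r\in\F_q[t_1,\dots,t_n]$, arbitrary $f_1,\dots,f_n\in\F_q[t]$ and a nonempty set $\I\subseteq\{1,\dots,n\}$, and put
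\[
X\coloneqq\{x\in\F_q^n\mid P_j(f_1(x_1),\dots,f_n(x_n))=0\text{ for }1\le j\le r\}.
\]
The \textbf{$\I$-degree} $\deg_\I(P)$ is the total degree of $P$ in the variables $t_i$ with $i\in\I$. For $f\in\F_q[t]$, put $u(f)\coloneqq\inf\{h\in\Z^+\mid\sum_{x\in\F_q}f(x)^h\ne0\}$, which may be infinite. The first of their three divisibility theorems reads as follows.

\begin{theorem}[{\cite[Theorem 1.4]{BBC19}}]\label{BBC1}
If $(q-1)\sum_{j=1}^r\deg_\I(P_j)<\sum_{i\in\I}u(f_i)$, then $p\mid\#X$.
\end{theorem}

This already has a proof of a few lines. The difficulty lies with higher powers of~$p$.

\subsection{Higher $\bm p$-adic Divisibilities}
Without substitutions, the sharp result is due to Ax for one equation and to Katz for systems.

\begin{theorem}[Ax-Katz \cite{Ax64}, \cite{Ka71}]\label{AK}
If $F_1,\dots,F_r\in\F_q[t_1,\dots,t_n]$ have positive degrees $d_1,\dots,d_r$ and $\sum_j d_j<n$, then $q^{\lceil(n-\sum_jd_j)/\max_jd_j\rceil}$ divides $\#Z(F_1,\dots,F_r)$.
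\end{theorem}

Let $f\in\F_q[t]$ be nonconstant, and let $t^{h_1},\dots,t^{h_R}$ be the monomials occurring in it. Then $\omega(f)$ denotes the least value of $\gamma_1+\dots+\gamma_R$ over all integers $0\le\gamma_\ell\le q-1$ with $\sum_\ell h_\ell\gamma_\ell\in(q-1)\Z^+$. Using the leading monomial $q-1$ times shows that $\omega(f)\le q-1$. Our main purpose is to give a simple proof of the next theorem.

\begin{theorem}[{\cite[Theorem 1.14]{BBC19}}]\label{BBC2}
Let $f_i$ be nonconstant for each $i\in\I$, and put $d_j=\deg_\I(P_j)$ and $D=\max_jd_j$. If $D>0$ and $(q-1)\sum_jd_j<\sum_{i\in\I}\omega(f_i)$, then $\#X$ is divisible by
\[
q^{\left\lceil\left(\sum_{i\in\I}\omega(f_i)/(q-1)\,-\,\sum_{j}d_j\right)/D\right\rceil}.
\]
\end{theorem}

The case $\I=\{1,\dots,n\}$, $f_1=\dots=f_n=t$ is Theorem~\ref{AK}.

We handle the substitutions by changing the meaning of ``degree''. A \textbf{monomial function} on $\F_q^n$ is a map $x\mapsto x_1^{h_1}\cdots x_n^{h_n}$ with all $h_i\in\Z^{\ge0}$. Two exponent vectors give the same function exactly when, in each coordinate, the exponents are both zero or are both positive and congruent modulo $q-1$. A \textbf{degree function} is a map $\delta$ from monomial functions to $[0,\infty]$ such that
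\[
\delta(1)=0\qquad\text{and}\qquad\delta(mm')\le\delta(m)+\delta(m').
\]
For a polynomial $F$, we write $\delta(F)\le d$ if every monomial occurring in $F$ defines a function $m$ with $\delta(m)\le d$.

\begin{theorem}\label{GEN}
Let $\delta$ be a degree function on $\F_q^n$, and let $F_1,\dots,F_r\in\F_q[t_1,\dots,t_n]$ satisfy $\delta(F_j)\le d_j$, where the $d_j$ are nonnegative reals and $D=\max_jd_j>0$. Let $\varepsilon_1,\dots,\varepsilon_n\in[0,D]$ be such that
\begin{equation}\label{HYP}
\delta\Bigl(\prod_{i\in S}x_i^{q-1}\Bigr)\ge(q-1)\sum_{i\in S}\varepsilon_i\qquad\text{for all }S\subseteq\{1,\dots,n\}.
\end{equation}
Then $\ord_p\#Z(F_1,\dots,F_r)\ge s\mu$, where $\mu\coloneqq\bigl\lceil(\sum_i\varepsilon_i-\sum_jd_j)/D\bigr\rceil$.
\end{theorem}

If $\delta(m)$ is the least total degree of a monomial defining $m$ and every $\varepsilon_i$ is $1$, this is again Theorem~\ref{AK}. Another choice of $\delta$ gives Theorem~\ref{BBC2}.

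\subsection{$\bm p$-weight Degrees}
Let $\sigma_p(h)$ be the sum of the base $p$ digits of $h$. Define $w_{p,\I}(P)$ as the largest value of $\sum_{i\in\I}\sigma_p(h_i)$ over the monomials $t_1^{h_1}\cdots t_n^{h_n}$ of $P$, and $w_p(f)$ as the largest value of $\sigma_p(h)$ over the monomials $t^h$ of $f$. A third choice of $\delta$ gives the following extension of the Moreno-Moreno theorem \cite{MM95}.

\begin{theorem}[{\cite[Theorem 1.18]{BBC19}}]\label{BBC3}
Let $f_i$ be nonconstant for each $i\in\I$, and put $d_j=w_{p,\I}(P_j)$ and $D=\max_jd_j$. If $D>0$ and $\sum_jd_j\le\sum_{i\in\I}1/w_p(f_i)$, then $\#X$ is divisible by
\[
p^{\left\lceil s\left(\sum_{i\in\I}1/w_p(f_i)\,-\,\sum_jd_j\right)/D\right\rceil}.
\]
\end{theorem}

\subsection{Outline of the paper}
Ax \cite{Ax64} and Wan \cite{Wan89} based their proofs on Stickelberger's congruence, and Hou \cite{Ho05} reduced systems to one equation. Ward \cite{Wd90} and D.~J.~Katz \cite{Ka12} gave proofs through coding theory. Wilson's elementary argument \cite{Wi06} covers prime fields; its extension by Clark and Schauz \cite{CS23} yields a weaker exponent than Theorem~\ref{AK} when $s>1$.

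The closest earlier work is Wan's proof in \cite{Wan95}, which Cao and Wan \cite{CW23} describe as the simplest proof of Theorem~\ref{AK}. Wan lifts Chevalley's polynomial to characteristic zero and expands it by the multinomial theorem. He then evaluates the coefficients by Legendre's formula, bounds base $q$ digit sums, rounds these bounds using a congruence modulo $q-1$, and averages them to return to base $p$. The proof of Theorem~\ref{BBC2} in \cite{BBC19} runs these steps through a second multinomial expansion, taken from \cite{ZC14}.

We keep Wan's lift, and we finish as Ax and Wan do, by summing monomials. All the steps in between are replaced by one induction, Lemma~\ref{KEY}. The substitutions are absorbed into $\delta$ and need no further estimate. Looking at all $s$ Frobenius twists of a monomial is an idea of Ax, and trading degree for powers of $p$ is the principle of Wilson's lemma. Our contribution is to assign each factor $p$ to a single twist at the moment it appears. Bounds that depend on which monomials occur in a system go back to \cite{AS87} and \cite{MSCK04}, and for Theorem~\ref{GEN} we claim only the proof as new.

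Theorem~\ref{GEN} is proved in \S2, using no earlier result beyond the existence of Teichm\"uller representatives. Theorems~\ref{BBC2} and~\ref{BBC3} are deduced in \S3 and \S4. In \S5 we include the known proof of Theorem~\ref{BBC1}, which we do not shorten, and use \S2 to strengthen its conclusion.

\section{Proof of Theorem~\ref{GEN}}

Let $\OO=\Z_p[\zeta]$, where $\zeta$ is a primitive $(q-1)$th root of unity, so that $\OO/p\OO=\F_q$. Reduction modulo $p$ is a multiplicative bijection from $T\coloneqq\{x\in\OO\mid x^q=x\}$ to $\F_q$. We may therefore regard monomial functions as maps $T^n\to T$. They satisfy $m^q=m$, so the twist $m^{p^\nu}$ makes sense for $\nu\in\Z/s\Z$.

Let $a=(a_\nu)_{\nu\in\Z/s\Z}$ be a vector of nonnegative reals. A \textbf{term of type $a$} is a function $c\,p^{\sum_\nu k_\nu}m$ on $T^n$, where $c\in\OO$, $k_\nu\in\Z^{\ge0}$, and $m$ is a monomial function with
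\begin{equation}\label{TYPE}
\delta(m^{p^\nu})\le a_\nu+(q-1)Dk_\nu\qquad\text{for all }\nu\in\Z/s\Z.
\end{equation}
Thus each factor $p$ allows extra degree in one twist only. A function \textbf{has type $a$} if it is a finite sum of such terms. Constants have every type. Since $\delta$ is subadditive, a product of functions of types $a$ and $b$ has type $a+b$.

For $\nu\in\Z/s\Z$, put $\langle\nu\rangle\coloneqq p^{\nu_0}$, where $\nu_0\in\{0,\dots,s-1\}$ represents $\nu$.

\begin{lemma}\label{KEY}
Let $F\in\OO[t_1,\dots,t_n]$ satisfy $\delta(F)\le d$, where $0\le d\le D$. Then for every $e\in\Z^{\ge0}$, the function $F^{p^e}$ has type $(d\langle\nu+e\rangle)_\nu$.
\end{lemma}

\begin{proof}
For $e=0$, use $\delta(m^{p^\nu})\le\langle\nu\rangle\delta(m)$. Suppose that $F^{p^e}=\sum_\ell g_\ell$, where the $g_\ell$ are terms of type $a=(d\langle\nu+e\rangle)_\nu$. We must show that $F^{p^{e+1}}$ has type $a'=(a_{\nu+1})_\nu$. We have
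\[
F^{p^{e+1}}=\sum_\ell g_\ell^p+pG,
\]
where $G$ is an integer combination of $p$-fold products of the $g_\ell$, and so has type $pa$.

Replacing $m$ by $m^p$ shifts the index in \eqref{TYPE} by one. Hence each $g_\ell^p$ is a term of type $a'$, with $k_{\nu+1}$ in place of $k_\nu$ and the surplus power of $p$ absorbed into $c$.

The vectors $pa$ and $a'$ agree except at the one index $\nu$ with $\langle\nu+e\rangle=p^{s-1}$. There $pa_\nu-a'_\nu=qd-d\le(q-1)D$. The factor $p$ in $pG$ lets us raise this $k_\nu$ by one in every term of $G$. So $pG$ has type $a'$ as well.
\end{proof}

We may assume that $\mu>0$; put $N=s\mu$. Lift the nonzero coefficients of each $F_j$ to $\OO$, and let
\[
\chi\coloneqq\prod_{j=1}^r\bigl(1-F_j^{(q-1)p^N}\bigr).
\]
For $y\in\OO$, the power $y^{(q-1)p^N}$ is $0$ modulo $p^N$ if $p\mid y$. Otherwise it is $1$ modulo $p^N$, because $y^{q-1}\in1+p\OO$ and the $p$th power map sends $1+p^i\OO$ into $1+p^{i+1}\OO$ for $i\ge1$. Therefore
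\begin{equation}\label{COUNT}
\#Z(F_1,\dots,F_r)\equiv\sum_{x\in T^n}\chi(x)\pmod{p^N}.
\end{equation}
By Lemma~\ref{KEY}, the function
\[
F_j^{(q-1)p^N}=\prod_{e=N}^{N+s-1}\bigl(F_j^{p^e}\bigr)^{p-1}
\]
has the type whose coordinates all equal $(p-1)(1+p+\dots+p^{s-1})d_j=(q-1)d_j$. So $\chi$ is a sum of terms $c\,p^{\sum_\nu k_\nu}m$ with
\begin{equation}\label{CHI}
\delta(m^{p^\nu})\le(q-1)\Bigl(\sum_jd_j+Dk_\nu\Bigr)\qquad\text{for all }\nu\in\Z/s\Z.
\end{equation}

It remains to sum one such term over $T^n$. The sum $\sum_{x\in T}x^h$ is $q$ if $h=0$, is $q-1$ if $h\in(q-1)\Z^+$, and is $0$ otherwise. Thus $m$ sums to zero unless $m=\prod_{i\in S}x_i^{q-1}$ for some set $S$, in which case its sum is divisible by $q^b$ with $b=n-\#S$. Such an $m$ takes only the values $0$ and $1$, so it equals each of its twists. Now $\varepsilon_i\le D$, \eqref{HYP} and \eqref{CHI} give, for every $\nu$,
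\[
\sum_{i=1}^n\varepsilon_i-Db\le\sum_{i\in S}\varepsilon_i\le\sum_jd_j+Dk_\nu.
\]
As $k_\nu+b$ is an integer, this says that $k_\nu+b\ge\mu$. The sum of our term is divisible by $p^{\sum_\nu k_\nu}q^b=\prod_\nu p^{k_\nu+b}$, hence by $p^{s\mu}$. By \eqref{COUNT}, so is $\#Z(F_1,\dots,F_r)$. \qed

\section{Proof of Theorem~\ref{BBC2}}

Call $x_i^h$ an \textbf{atom} if $i\in\I$ and $t^h$ occurs in $f_i$. Let $\delta(m)$ be the least $L\ge0$ such that the function $m$ is the product of $L$ atoms and a monomial in the variables outside $\I$, with $\delta(m)=\infty$ if there is no such $L$. This is a degree function. The polynomials $F_j\coloneqq P_j(f_1(t_1),\dots,f_n(t_n))$ have zero set $X$, and multiplying them out shows that $\delta(F_j)\le\deg_\I(P_j)=d_j$.

Put $\varepsilon_i=\omega(f_i)/(q-1)$ for $i\in\I$ and $\varepsilon_i=0$ otherwise, so that $\varepsilon_i\le1\le D$. Take any factorization of $\prod_{i\in S}x_i^{q-1}$ as above, and let $i\in S\cap\I$. The exponents of the atoms in the variable $x_i$ add up to a positive multiple of $q-1$. There are at least $\omega(f_i)$ such atoms: this is the definition of $\omega$ if none is used more than $q-1$ times, and otherwise it follows from $\omega(f_i)\le q-1$. So \eqref{HYP} holds, and Theorem~\ref{GEN} gives the result. \qed

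\section{Proof of Theorem~\ref{BBC3}, following Moreno-Moreno}

As in \cite{MM95}, we restrict scalars to $\F_p$. Choose a basis $\theta_1,\dots,\theta_s$ of $\F_q$ over $\F_p$ and write $x_i=\sum_\alpha\theta_\alpha y_{i\alpha}$ with $y\in\F_p^{sn}$. Give $y_{i\alpha}$ the weight $\varepsilon_{i\alpha}=1/w_p(f_i)$ if $i\in\I$, and the weight $0$ otherwise; thus $\varepsilon_{i\alpha}\le1\le D$. For a monomial function $m$ on $\F_p^{sn}$, let $\delta(m)$ be the least weighted degree of a monomial defining $m$. This is a degree function, and it satisfies \eqref{HYP} over $\F_p$ with equality.

Let $V_d$ be the $\F_q$-span of the monomial functions $m$ with $\delta(m)\le d$. These take values in $\F_p$, so $(\sum c_mm)^p=\sum c_m^pm$, and $V_d$ is closed under $p$th powers. Since $h$ is a sum of $\sigma_p(h)$ powers of $p$, we have $g^h\in V_{\sigma_p(h)d}$ for all $g\in V_d$. Applied to $g=x_i$, this puts $f_i(x_i)$ in $V_1$ for $i\in\I$ and in $V_0$ for $i\notin\I$. Applied to $g=f_i(x_i)$, it then puts $P_j(f_1(x_1),\dots,f_n(x_n))$ in $V_{d_j}$.

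Expanding the coefficients in our basis, we get
\[
P_j(f_1(x_1),\dots,f_n(x_n))=\sum_\alpha\theta_\alpha F_{j\alpha}(y),
\]
where the $F_{j\alpha}$ are polynomials over $\F_p$ with $\delta(F_{j\alpha})\le d_j$. These $sr$ polynomials have $\#X$ common zeros in $\F_p^{sn}$. Theorem~\ref{GEN} over $\F_p$ now yields
\[
\ord_p\#X\ge\Bigl\lceil\Bigl(s\sum_{i\in\I}1/w_p(f_i)-s\sum_jd_j\Bigr)\Big/D\Bigr\rceil,
\]
as required. \qed

\section{Proof of Theorem~\ref{BBC1}, following Ax}

This is the argument of \cite{Ax64}, as adapted in \cite[\S4]{BBC19}. In $\F_q$, the number $\#X$ is the sum over $x\in\F_q^n$ of the values of $\prod_j(1-P_j^{q-1})$ at $(f_1(x_1),\dots,f_n(x_n))$. Each monomial $t_1^{h_1}\cdots t_n^{h_n}$ of this product has $\I$-degree less than $\sum_{i\in\I}u(f_i)$, so $h_i<u(f_i)$ for some $i$. Its contribution $\prod_i\sum_{z\in\F_q}f_i(z)^{h_i}$ therefore vanishes. \qed

\begin{remark}
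The method of \S2 gives more. Assume the hypothesis of Theorem~\ref{BBC1}, put $d_j=\deg_\I(P_j)$, and suppose that $D=\max_jd_j>0$. Suppose also that $u(f_i)$ is finite, and hence at most $q-1$, for each $i\in\I$. Then
\[
\ord_p\#X\ge\mu\coloneqq\Bigl\lceil\Bigl(\sum_{i\in\I}u(f_i)/(q-1)-\sum_jd_j\Bigr)\Big/D\Bigr\rceil.
\]
To see this, let $\delta(m)$ be the least $\I$-degree of a monomial defining $m$, and form $\chi$ from the $P_j$ as in \S2, with $N=\mu$. If $\tau_i(z)\in T$ lifts $f_i(z)$, then $\#X\equiv\sum_{x\in\F_q^n}\chi(\tau_1(x_1),\dots,\tau_n(x_n))\pmod{p^\mu}$. By \eqref{CHI} with $\nu=0$, each term of $\chi$ is an $\OO$-multiple of some $p^{k_0}t_1^{h_1}\cdots t_n^{h_n}$ with $\sum_{i\in\I}h_i\le(q-1)(\sum_jd_j+Dk_0)$. Let $b$ count the $i\in\I$ with $h_i<u(f_i)$. For each of these, $p$ divides $\sum_z\tau_i(z)^{h_i}$, so the term contributes a multiple of $p^{k_0+b}$. Finally, $\sum_{i\in\I}u(f_i)\le\sum_{i\in\I}h_i+(q-1)b$ and $D\ge1$ give $k_0+b\ge\mu$.
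\end{remark}

\begin{thebibliography}{MSCK04}

\bibitem[AS87]{AS87}
A.~Adolphson and S.~Sperber, \emph{$p$-adic estimates for exponential sums and the theorem of Chevalley-Warning}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 545--556.

\bibitem[Ax64]{Ax64}
J.~Ax, \emph{Zeroes of polynomials over finite fields}, Amer. J. Math. \textbf{86} (1964), 255--261.

\bibitem[BBC19]{BBC19}
I.~N.~Baoulina, A.~Bishnoi and P.~L.~Clark, \emph{A generalization of the theorems of Chevalley-Warning and Ax-Katz via polynomial substitutions}, Proc. Amer. Math. Soc. \textbf{147} (2019), 4107--4122. Numbering as in arXiv:1709.05699.

\bibitem[Ch35]{Ch35}
C.~Chevalley, \emph{D\'emonstration d'une hypoth\`ese de M. Artin}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 73--75.

\bibitem[CS23]{CS23}
P.~L.~Clark and U.~Schauz, \emph{Functional degrees and arithmetic applications II: The Group-Theoretic Prime Ax-Katz Theorem}, arXiv:2305.01304.

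\bibitem[CW23]{CW23}
W.~Cao and D.~Wan, \emph{Divisibility on point counting over finite Witt rings}, Finite Fields Appl. \textbf{91} (2023), 102254.

\bibitem[Ho05]{Ho05}
X.-D.~Hou, \emph{A note on the proof of a theorem of Katz}, Finite Fields Appl. \textbf{11} (2005), 316--319.

\bibitem[Ka12]{Ka12}
D.~J.~Katz, \emph{On theorems of Delsarte-McEliece and Chevalley-Warning-Ax-Katz}, Des. Codes Cryptogr. \textbf{65} (2012), 291--324.

\bibitem[Ka71]{Ka71}
N.~M.~Katz, \emph{On a theorem of Ax}, Amer. J. Math. \textbf{93} (1971), 485--499.

\bibitem[MM95]{MM95}
O.~Moreno and C.~J.~Moreno, \emph{Improvements of the Chevalley-Warning and the Ax-Katz theorems}, Amer. J. Math. \textbf{117} (1995), 241--244.

\bibitem[MSCK04]{MSCK04}
O.~Moreno, K.~W.~Shum, F.~N.~Castro and P.~V.~Kumar, \emph{Tight bounds for Chevalley-Warning-Ax-Katz type estimates, with improved applications}, Proc. London Math. Soc. (3) \textbf{88} (2004), 545--564.

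\bibitem[Wan89]{Wan89}
D.~Wan, \emph{An elementary proof of a theorem of Katz}, Amer. J. Math. \textbf{111} (1989), 1--8.

\bibitem[Wan95]{Wan95}
D.~Wan, \emph{A Chevalley-Warning approach to $p$-adic estimates of character sums}, Proc. Amer. Math. Soc. \textbf{123} (1995), 45--54.

\bibitem[War35]{War35}
E.~Warning, \emph{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 76--83.

\bibitem[Wd90]{Wd90}
H.~N.~Ward, \emph{Weight polarization and divisibility}, Discrete Math. \textbf{83} (1990), 315--326.

\bibitem[Wi06]{Wi06}
R.~M.~Wilson, \emph{A lemma on polynomials modulo $p^m$ and applications to coding theory}, Discrete Math. \textbf{306} (2006), 3154--3165.

\bibitem[ZC14]{ZC14}
H.~Zan and W.~Cao, \emph{Powers of polynomials and bounds of value sets}, J. Number Theory \textbf{143} (2014), 286--292.

\end{thebibliography}

\end{document}
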